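# On the dependence of Schmidt's game on its parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

The Schmidt diagram of a set $S$ is the set of pairs $(\alpha,\beta)$ for which $S$ is winning in Schmidt's $(\alpha,\beta)$-game. Only four diagrams, all of them trivial, have been described so far. We determine all Schmidt diagrams, on the real line and in every real Banach space. The main step is an explicit necessary and sufficient condition for every $(\alpha,\beta)$-winning set to be $(\alpha',\beta')$-winning, which depends on the multiplicative relations between $\alpha\beta$ and $\alpha'\beta'$. We also determine for which parameters two winning sets must intersect. On the real line, we show that every diagram lies between two explicit regions given by Newhouse thickness. Finally, we calculate the diagrams of some sets defined by digits, and we disprove a conjecture of Neckrasov and Zhan.

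*Mathematics Subject Classification* 2020: 11J83, 91A44, 28A80, 11A63.

*Key words and phrases*: Schmidt's game, Schmidt diagrams, Newhouse thickness

## 1 Introduction and statement of results

Let $X$ be a non-zero real Banach space and let $(\alpha,\beta)\in I:=(0,1)^2$. In Schmidt's $(\alpha,\beta)$-game, Bob and Alice alternately choose closed balls $B_0\supset A_0\supset B_1\supset A_1\supset\cdots$ whose diameters satisfy
$$|A_n|=\alpha|B_n|,\qquad |B_{n+1}|=\beta|A_n|.$$
Bob's first ball $B_0$ has arbitrary centre and arbitrary positive diameter. The common point of the balls is called the outcome. A set $S\subset X$ is *$(\alpha,\beta)$-winning* if Alice has a strategy ensuring that the outcome lies in $S$. The *Schmidt diagram* of $S$ is
$$D(S):=\{(\alpha,\beta)\in I: S\text{ is }(\alpha,\beta)\text{-winning}\}.$$
Clearly $D(X)=I$, and $D(S)=\emptyset$ if $S$ is not dense.

The game was introduced by Schmidt [6] in 1966. Together with its variants [1, 3], it has become a standard tool in Diophantine approximation and dynamics. Schmidt established the following facts about the role of the parameters.

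**Theorem S.**

- *If $2\alpha\ge1+\alpha\beta$, then $X$ is the only $(\alpha,\beta)$-winning set. If $2\beta\ge1+\alpha\beta$, then every dense set is $(\alpha,\beta)$-winning.*
- *If $2\alpha<1+\alpha\beta$, then the badly approximable numbers, and hence the irrational numbers, form an $(\alpha,\beta)$-winning subset of $\mathbb R$.*
- *An $(\alpha,\beta)$-winning set is $(\alpha',\beta')$-winning if $\alpha'\beta'=\alpha\beta$ and $\alpha'\le\alpha$. It is also $(\alpha(\alpha\beta)^k,\beta)$-winning for every integer $k\ge0$.*

Accordingly, we set
$$T:=\{(\alpha,\beta)\in I:2\beta\ge1+\alpha\beta\},\qquad \Delta:=\{(\alpha,\beta)\in I:2\max\{\alpha,\beta\}<1+\alpha\beta\}.$$
Only the parameters in $\Delta$ give a non-trivial game.

One might expect that decreasing $\alpha$ and increasing $\beta$ always helps Alice. Freiling [2], answering a question of Schmidt, showed that this is false. The problem of describing a non-trivial diagram was taken up by Zanger-Tishler and Kalia [8] and by Neckrasov and Zhan [4], who found winning and losing regions for several families of sets. As noted in [4], the only diagrams that have been described completely are $\emptyset$, $T$, $T\cup\Delta$ and $I$.

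To state our results, we associate with $p=(\alpha,\beta)\in\Delta$ the numbers
$$\lambda(p):=\alpha\beta,\qquad \tau(p):=\frac{1-2\beta+\alpha\beta}{\beta(1-2\alpha+\alpha\beta)},\qquad \kappa(p):=\lambda(p)\tau(p).$$
Along each arc $\alpha\beta=\lambda$ in $\Delta$, the function $\tau$ decreases from $\infty$ to $0$ as $\beta$ increases. Thus $(\lambda,\tau)$ is a bijection from $\Delta$ to $(0,1)\times(0,\infty)$. For $\lambda,\lambda'\in(0,1)$, let
$$g(\lambda,\lambda'):=\inf\{\lambda^n\lambda'^{\,m}: n,m\in\mathbb Z,\ \lambda^n\lambda'^{\,m}>1\}.$$
We have $g(\lambda,\lambda')=1$ if $\log\lambda/\log\lambda'$ is irrational, and $g(\mu^k,\mu^l)=1/\mu$ for coprime positive integers $k,l$. We abbreviate $g(\lambda(p),\lambda(q))$ to $g(p,q)$.

Our first theorem lists all implications between Schmidt games.

**Theorem 1.** *Let $p,q\in\Delta$. Every $p$-winning subset of $X$ is $q$-winning if and only if*
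$$\tau(q)\le g(p,q)\,\kappa(p).\tag{1.1}$$
*If (1.1) fails, then there is an $F_\sigma$ set that is $p$-winning but not $q$-winning.*

For example, a $(\frac12,\frac12)$-winning set is $(\alpha,\frac12)$-winning for all $\alpha\le\frac27$ and for $\alpha=2^{-5/3}\approx0.315$. It need not be so for $\alpha=\frac3{10}$ or for $\alpha=\frac13$.

We write $p\to q$ when (1.1) holds. We call $U\subset\Delta$ *hereditary* if $p\in U$ and $p\to q$ imply $q\in U$. It turns out that a diagram is subject to no further constraint.

**Theorem 2.** *The Schmidt diagrams of the subsets of $X$ are precisely $\emptyset$, $I$, and the sets $T\cup U$ with $U\subset\Delta$ hereditary. There are $2^{2^{\aleph_0}}$ of them.*

The same arguments give a sharp analogue of Newhouse's gap lemma [5].

**Theorem 3.** *Let $p,q\in\Delta$. Every $p$-winning subset of $X$ meets every $q$-winning subset of $X$ if and only if $g(p,q)\,\kappa(p)\,\kappa(q)\ge1$.*

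These three theorems are proved in Sections 2 and 3. The remaining sections concern $X=\mathbb R$.

The *gaps* of a closed set $K\subset\mathbb R$ are the components of its complement. We say that $K$ is *$(t,\varepsilon)$-thick* if all gaps have length at most $\varepsilon$, and any two distinct gaps $G,G'$ are at distance at least $t\min\{|G|,|G'|\}$. The second condition means that $K$ has Newhouse thickness at least $t$. Let $\theta(S)\in[0,\infty]$ be the supremum of those $t>0$ for which $S$ contains a $(t,\varepsilon)$-thick set for every $\varepsilon>0$, with $\theta(S)=0$ if there is no such $t$.

Yavicoli [7] showed that thick sets are winning for a variant of Schmidt's game. For the original game, we prove that the connection goes both ways.

**Theorem 4.** *Let $S\subset\mathbb R$ and $p\in\Delta$. If $\tau(p)<\theta(S)$, then $S$ is $p$-winning. If $\kappa(p)>\theta(S)$, then $S$ is not $p$-winning.*

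Both bounds are attained; see Remark 4.3. The arithmetic term in (1.1) is already visible in the diagrams of familiar sets.

**Theorem 5.** *Let $d,h$ be integers with $h\ge1$ and $d\ge2h+2$, and put $\theta_0=(d-1-2h)/(2h)$. Let $M$ be the set of real numbers whose base $d$ expansion has only finitely many digits outside $\{h,\dots,d-1-h\}$. For $p\in\Delta$, the following statements hold.*

- *$M$ is $p$-winning if and only if $\tau(p)\le\theta_0$.*
- *$\mathbb R\setminus M$ is $p$-winning if and only if $g(\lambda(p),1/d)\,\kappa(p)\,\theta_0<1$.*

The losing condition $\tau(p)>\theta_0$ was obtained in [4], in a different form, for a set that differs from $M$ by countably many points.

Neckrasov and Zhan also conjectured that the numbers in whose binary expansion the digit $0$ has upper (or lower) frequency greater than $1/2$ form a set with diagram $\{\alpha<\beta\}$. We disprove this in Proposition 5.2. We do not know the exact diagrams of these frequency sets.

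## 2 Comparison of two games

We begin by replacing the nesting rule with a symmetric one.

**Lemma 2.1.** *Let $p\in\Delta$, with associated numbers $\lambda,\tau,\kappa$. The $p$-game is equivalent to the following game. Bob chooses $b_0>0$, which determines*
$$b_n=\lambda^nb_0,\qquad a_n=\kappa b_n=\tau b_{n+1}.$$
*Then Bob and Alice alternately choose closed balls $B_0,A_0,B_1,A_1,\dots$ of diameters $b_0,a_0,b_1,a_1,\dots$, each of which meets the preceding one. The outcome is the limit of the centres.*

*Proof.* Let $\rho$ be the diameter of Bob's first ball in the original game. Denote the centres of Bob's and Alice's balls by $x_n$ and $y_n$. The original rules state that
$$2\|x_n-y_n\|\le(1-\alpha)\lambda^n\rho,\qquad 2\|y_n-x_{n+1}\|\le\alpha(1-\beta)\lambda^n\rho.$$
Put $b_0=\rho(1-2\alpha+\lambda)/(1-\lambda)$, so that $a_0=\alpha\rho(1-2\beta+\lambda)/(1-\lambda)$. We have
$$(1-2\alpha+\lambda)+\alpha(1-2\beta+\lambda)=(1-\alpha)(1-\lambda),$$
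and the same identity holds with $\alpha$ and $\beta$ exchanged. Hence
$$a_n+b_n=(1-\alpha)\lambda^n\rho,\qquad a_n+b_{n+1}=\alpha(1-\beta)\lambda^n\rho.$$
Two closed balls meet exactly when twice the distance between their centres is at most the sum of their diameters. The two games therefore allow the same sequences of centres. $\square$

Until Proposition 5.2, we always use the game in this form. We say that Alice can *force $Y$ in $(p,b)$* if she has a strategy that puts the outcome in $Y$ whenever $b_0=b$. Thus $Y$ is $p$-winning if and only if she can force $Y$ in $(p,b)$ for every $b>0$.

We shall often use the following fact, which is proved by contracting towards $z$:
$$\text{if }z\in B\text{ and }0<r\le|B|,\text{ then }z\in B'\subset B\text{ for some closed ball }B'\text{ with }|B'|=r.\tag{2.1}$$

For $p=(\alpha,\beta)\in\Delta$, let $p^*=(\beta,\alpha)$. Then
$$\lambda(p^*)=\lambda(p),\qquad \tau(p^*)=1/\kappa(p),\qquad\kappa(p^*)=1/\tau(p).\tag{2.2}$$
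The next lemma is the usual exchange of the roles of the players.

**Lemma 2.2.** *If Alice can force $Y$ in $(p^*,b)$ for some $b>0$, then $Y$ meets every $p$-winning set.*

*Proof.* Let Bob open the $p$-game with $b_0=b/\kappa(p)$. By (2.2), the subsequent balls $A_0,B_1,A_1,\dots$ form a play of $(p^*,b)$ in which Bob moves second. He can therefore ensure that the outcome lies in $Y$. If Alice simultaneously follows a winning strategy for $S$, then the outcome lies in $Y\cap S$. $\square$

We can now prove that (1.1) is sufficient.

**Proposition 2.3.** *If $p\to q$, then every $p$-winning set is $q$-winning.*

*Proof.* Let $\sigma$ be a winning strategy for $S$ in the $p$-game. We mark the balls and diameters of the $q$-game with primes. While playing the $q$-game, Alice constructs an auxiliary play of the $p$-game that follows $\sigma$ and starts with $B_0=B_0'$.

Let $k(m)$ be the least $k\ge0$ with $b_k\le b'_m$. This sequence is non-decreasing and unbounded, with $k(0)=0$ and $k(1)\ge1$. The ratio $b_{k(m+1)-1}/b'_{m+1}$ exceeds $1$ and is a product of integer powers of $\lambda(p)$ and $\lambda(q)$. It is therefore at least $g(p,q)$, and (1.1) gives
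$$a_{k(m+1)-1}\ge\kappa(p)\,g(p,q)\,b'_{m+1}\ge\tau(q)\,b'_{m+1}=a'_m.\tag{2.3}$$

Suppose that Bob has just played $B'_m$. Assume that the auxiliary play has been constructed up to $A_{k(m)-1}$, and that this ball meets $B'_m$. For $m=0$ nothing is assumed.

For $j=k(m),\dots,k(m+1)-1$ in turn, Alice uses (2.1) to choose a ball $B_j\subset B'_m$ of diameter $b_j$ that meets $A_{j-1}$; for $j=0$ she takes $B_0=B_0'$. The reply $A_j$ prescribed by $\sigma$ meets $B_j$, and hence it meets $B'_m$. Whether or not this range of $j$ is empty, she arrives at a ball $A_{k(m+1)-1}$ that meets $B'_m$.

By (2.1) and (2.3), she can play a ball $A'_m\subset A_{k(m+1)-1}$ that meets $B'_m$. Bob's next ball $B'_{m+1}$ meets $A'_m$, and hence $A_{k(m+1)-1}$, so the construction continues. The two plays have the same outcome, which lies in $S$. $\square$

## 3 Classification of Schmidt diagrams

### 3.1 Statements

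For Theorem 2 we must separate uncountably many games at once, and allow in each of them for every choice of $b_0$. This is achieved by the following proposition.

**Proposition 3.1.** *There are $p$-winning $F_\sigma$ sets $E_p,F_p\subset X$, for $p\in\Delta$, such that*
$$E_p\cap F_q=\emptyset\quad\text{whenever}\quad g(p,q)\,\kappa(p)\,\kappa(q)<1.$$

By the Hahn–Banach theorem, we can fix $e\in X$ and a linear functional $\ell$ with $\|e\|=\|\ell\|=\ell(e)=1$. The next lemma reduces the proposition to the case $X=\mathbb R$.

**Lemma 3.2.** *If $Y\subset\mathbb R$ is $p$-winning, then so is $\ell^{-1}(Y)\subset X$.*

*Proof.* The functional $\ell$ maps each closed ball onto a closed interval of the same diameter. When Bob plays $B_n$ with centre $x$, Alice applies her strategy on the line to $\ell(B_n)$. If it prescribes an interval with centre $y$, she plays the ball with centre $x+(y-\ell(x))e$. This ball meets $B_n$, and its image is the prescribed interval. So $\ell$ maps the play to a legal play on the line whose outcome lies in $Y$. $\square$

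### 3.2 Disjoint winning sets on the line

We use a sequence of periodic partitions of $\mathbb R$ into intervals of alternating lengths $u_j$ and $v_j$. The sequence does not depend on the parameters of the game.

**Lemma 3.3.** *There are sequences $(u_j)$, $(v_j)$, $(\varepsilon_j)$ of positive numbers, tending to $0$, with the following properties.*

(a) *We have $\varepsilon_j\le\min\{u_j,v_j\}$, and $\sum_{k>j}(u_k+v_k)=o(\varepsilon_j)$ as $j\to\infty$.*

(b) *Let $r,r'$ be positive rationals and let $\lambda,\lambda'\in(0,1)$. Then there are integers $n_j,m_j$ such that, along some infinite set of indices $j$,*
$$\lambda^{-n_j}(u_j,v_j,\varepsilon_j)\to(r,r',0)\quad\text{and}\quad\lambda'^{\,-m_j}(u_j,v_j,\varepsilon_j)\to(r,r',0).$$

*Proof.* Let $(r_i,r'_i)_{i\ge1}$ be a sequence of pairs of positive rationals in which every such pair occurs infinitely often. For numbers $t_i\in(0,1)$ to be chosen, let the $i$-th block consist of the triples
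$$t_i^{\,s}\,\bigl(r_i,\ r'_i,\ \min\{r_i,r'_i\}/i\bigr),\qquad s=1,\dots,i^2.$$
Let $(u_j,v_j,\varepsilon_j)_{j\ge1}$ be the concatenation of the blocks, and let $i(j)$ be the number of the block containing the $j$-th triple.

By taking $t_1,t_2,\dots$ successively small enough, we ensure that
$$u_{j+1}+v_{j+1}\le\frac{\varepsilon_j}{2\,i(j)}\quad\text{for all }j.$$
Then $u_j+v_j$ is at least halved at each step, so $\sum_{k>j}(u_k+v_k)\le\varepsilon_j/i(j)$. This proves (a).

For (b), consider the infinitely many $i$ with $(r_i,r_i')=(r,r')$. For each of them, Dirichlet's theorem on simultaneous approximation gives integers $s,n,m$ with $1\le s\le i^2$ and
$$\Bigl|s\frac{\log t_i}{\log\lambda}-n\Bigr|\le\frac1i,\qquad\Bigl|s\frac{\log t_i}{\log\lambda'}-m\Bigr|\le\frac1i.$$
Thus $t_i^s\lambda^{-n}$ and $t_i^s\lambda'^{\,-m}$ tend to $1$ as $i\to\infty$. We take the $s$-th triple of each of these blocks. $\square$

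Put $w_j=u_j+v_j$, and define the disjoint closed sets
$$P_j=w_j\mathbb Z+\bigl[\tfrac{\varepsilon_j}2,\,u_j-\tfrac{\varepsilon_j}2\bigr],\qquad Q_j=w_j\mathbb Z-\bigl[\tfrac{\varepsilon_j}2,\,v_j-\tfrac{\varepsilon_j}2\bigr].$$
For $p\in\Delta$ and $b>0$, let $J(p,b)$ be the set of $j$ for which some $n\in\mathbb Z$ satisfies
$$\kappa(p)\lambda(p)^nb<u_j-2\varepsilon_j\quad\text{and}\quad\lambda(p)^nb>v_j+2\varepsilon_j.\tag{3.1}$$
Define $J'(p,b)$ in the same way with $u_j$ and $v_j$ exchanged. Neither set changes when $b$ is multiplied by an integer power of $\lambda(p)$. We set
$$E_p=\bigcup_{b>0}\{x\in\mathbb R: x\in P_j\text{ for all but finitely many }j\in J(p,b)\},$$
$$F_p=\bigcup_{b>0}\{x\in\mathbb R: x\in Q_j\text{ for all but finitely many }j\in J'(p,b)\}.$$

**Lemma 3.4.** *The sets $E_p$ and $F_p$ are $p$-winning $F_\sigma$ sets.*

*Proof.* By symmetry, it is enough to consider $E_p$. The condition $j\in J(p,b)$ is open in $b$. Hence, for each $N$, the set
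$$\{(x,b)\in\mathbb R\times[\lambda,1]: x\in P_j\text{ for all }j\in J(p,b)\text{ with }j\ge N\}$$
is closed. Its projection to $\mathbb R$ is closed because $[\lambda,1]$ is compact, and $E_p$ is the union of these projections.

Now let Bob open with $b_0=b$. By Lemma 3.3, there is $N$ such that
$$u_j<\kappa b\quad\text{and}\quad\Bigl(1+\frac1\kappa\Bigr)\sum_{k>j}u_k\le\frac{\varepsilon_j}2\qquad\text{for all }j\ge N.\tag{3.2}$$
Let $J=\{j\in J(p,b):j\ge N\}$. For each $j\in J$, choose an integer $n(j)$ satisfying (3.1). The first inequality in (3.2) shows that $n(j)\ge1$. For $j<k$ in $J$, the second one gives $b_{n(k)}<u_k/\kappa<\varepsilon_j<b_{n(j)}$, so $n(j)<n(k)$.

Alice plays as follows. The set $w_j\mathbb Z+[\varepsilon_j,u_j-\varepsilon_j]$ has gaps shorter than $b_{n(j)}$ and components longer than $a_{n(j)}$. In round $n(j)$, Bob's interval must therefore meet a component, and Alice uses (2.1) to play inside this component. In every other round $n\ge1$, she uses (2.1) to play an interval $A_n\subset A_{n-1}$ that meets $B_n$. Her first move is arbitrary.

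For $k\in J$, every point of $A_{n(k)}$ is within distance $a_{n(k)}+b_{n(k)}<(1+1/\kappa)u_k$ of $A_{n(k)-1}$. By (3.2), the outcome is thus within distance $\varepsilon_j/2$ of $A_{n(j)}$ for each $j\in J$. So it lies in $P_j$ for all $j\in J$, and hence in $E_p$. $\square$

*Proof of Proposition 3.1.* By Lemmas 3.2 and 3.4, it only remains to prove disjointness for $X=\mathbb R$. Write $\lambda,\kappa$ and $\lambda',\kappa'$ for the numbers associated with $p$ and $q$, and assume that $g(p,q)\kappa\kappa'<1$. Since $P_j\cap Q_j=\emptyset$, it suffices to show that $J(p,b)\cap J'(q,b')$ is infinite for all $b,b'>0$.

Consider the numbers $b'\lambda'^{\,m}/(b\lambda^n)$ with $m,n\in\mathbb Z$. They are dense in $(0,\infty)$ if $g(p,q)=1$. Otherwise they form a two-sided geometric progression with ratio $g(p,q)$. In both cases, one of them lies in $(\kappa,1/\kappa')$. After multiplying $b$ and $b'$ by powers of $\lambda$ and $\lambda'$ respectively, we may therefore assume that $\kappa<b'/b<1/\kappa'$.

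Choose rationals $r,r'$ with
$$\kappa b<r<b',\qquad \kappa'b'<r'<b.$$
By Lemma 3.3(b), there are infinitely many $j$ such that
$$\kappa\lambda^{n_j}b<u_j-2\varepsilon_j,\qquad\lambda^{n_j}b>v_j+2\varepsilon_j,$$
$$\kappa'\lambda'^{\,m_j}b'<v_j-2\varepsilon_j,\qquad\lambda'^{\,m_j}b'>u_j+2\varepsilon_j.$$
All these $j$ belong to $J(p,b)\cap J'(q,b')$. $\square$

### 3.3 Determining the diagrams

By (2.2), the failure of $p\to q$ is equivalent to $g(p,q^*)\kappa(p)\kappa(q^*)<1$. Proposition 3.1 therefore gives
$$E_p\cap F_{q^*}=\emptyset\quad\text{whenever }p\not\to q.\tag{3.3}$$

*Proof of Theorem 1.* Sufficiency is Proposition 2.3. If $p\not\to q$, then the $p$-winning $F_\sigma$ set $E_p$ is disjoint from the $q^*$-winning set $F_{q^*}$. By Lemma 2.2, it is not $q$-winning. $\square$

*Proof of Theorem 2.* If $S$ is dense and $S\ne X$, then Theorems S and 1 show that $D(S)=T\cup U$ with $U$ hereditary. All other sets have diagram $\emptyset$ or $I$.

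Conversely, let $U$ be hereditary. If $U=\Delta$, then $\ell^{-1}(\mathbb R\setminus\mathbb Q)$ has the required diagram, by Theorem S and Lemma 3.2. Its complement is dense and, by Lemma 2.2, is not $p$-winning for any $p\in\Delta$. This settles the case $U=\emptyset$.

In all other cases, let $S=\bigcup_{p\in U}E_p$. This set is $p$-winning for all $p\in U$, and in particular it is dense. If $q\in\Delta\setminus U$, then $p\not\to q$ for all $p\in U$, so $S\cap F_{q^*}=\emptyset$ by (3.3). By Lemma 2.2, $S$ is not $q$-winning, and in particular $S\ne X$. Hence $D(S)=T\cup U$.

To count the diagrams, take a set $H\subset(0,1)$ of continuum many numbers whose logarithms have pairwise irrational ratios. For $\mu\in H$, let $p_\mu\in\Delta$ be given by $\lambda(p_\mu)=\mu$ and $\kappa(p_\mu)=1$. Then $p_\mu\not\to p_\nu$ for $\mu\ne\nu$. For each $H'\subset H$, the diagram of $\bigcup_{\mu\in H'}E_{p_\mu}$ therefore contains $p_\nu$ exactly when $\nu\in H'$. $\square$

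*Proof of Theorem 3.* By (2.2), the stated inequality means that $p\to q^*$. If it holds, then every $p$-winning set is $q^*$-winning, and so meets every $q$-winning set by Lemma 2.2. If it fails, then $E_p$ and $F_q$ are disjoint. $\square$

## 4 Winning sets and thickness

From now on, $X=\mathbb R$. We first give a criterion for forcing a closed set.

**Lemma 4.1.** *Let $p\in\Delta$, $b_0>0$, and let $K\subset\mathbb R$ be a closed set whose gaps have length at most $b_0$. Suppose that, for each $n\ge0$, any two distinct gaps longer than $b_{n+1}$ are at distance at least $a_n$. Then Alice can force $K$ in $(p,b_0)$.*

*Proof.* As $K$ is closed, it is enough for Alice to ensure that every $B_n$ meets $K$. The closed interval $B_0$ does not fit into a gap, so it meets $K$.

Suppose that $z\in B_n\cap K$. Remove from $\mathbb R$ all gaps longer than $b_{n+1}$. The remaining component that contains $z$ is a closed interval, possibly unbounded, of length at least $a_n$. Alice plays an interval $A_n$ that contains $z$ and lies in this component. Then $B_{n+1}$ is not contained in a removed gap, because it meets $A_n$. It does not fit into any other gap, so it meets $K$. $\square$

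For the converse we restrict Bob to a discrete set of moves, as in Schmidt's estimate of the dimension of winning sets [6].

**Proposition 4.2.** *If $S$ is $p$-winning and $0<t<\kappa(p)$, then $S$ contains a $(t,\varepsilon)$-thick set for every $\varepsilon>0$.*

*Proof.* Define $\eta>0$ by $(1+\eta)t=\kappa$, and let $b_0=\varepsilon/(1+\eta)$. Let Alice follow a fixed winning strategy. We permit Bob only the following moves. The left endpoint of $B_0$ must lie in $\eta b_0\mathbb Z$. After $A_n=[s,s']$, the left endpoint of $B_{n+1}$ must lie in a fixed finite subset of $[s-b_{n+1},s']$ that contains both endpoints and has consecutive points at most $\eta b_{n+1}$ apart. Let $K\subset S$ be the set of outcomes of these plays.

A *position of level $n$* is an initial part $w$ of such a play that ends with $A_n$. Let $K_w$ be the set of outcomes of the plays extending $w$, and let $H_w$ be its convex hull. Each such position has finitely many successors, so $K_w$ is compact. Moreover, $K_w$ lies within distance $O(b_n)$ of $A_n$. It follows that $K$ is closed and unbounded in both directions. We regard the empty position as having level $-1$, with $K_w=K$ and $H_w=\mathbb R$.

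If Bob always makes his leftmost permitted move, then the left endpoints of Alice's intervals never increase. The corresponding statement holds on the right. Hence
$$A_n\subset H_w\quad\text{for every position }w\text{ ending with }A_n.\tag{4.1}$$

We claim that, for $w$ of level $n\ge-1$, every bounded gap $G=(x,y)$ of $K_w$ satisfies
$$|G|\le(1+\eta)b_{n+1}.\tag{4.2}$$
The lengths of the hulls tend to $0$ with the level. So there is a position $w'$ of some level $m\ge n$, equal to or extending $w$, such that $G$ is contained in $H_{w'}$ but not in the hull of any successor of $w'$. Since $G$ misses $K_w$, each successor's hull lies in $(-\infty,x]$ or in $[y,\infty)$, and both cases occur. By (4.1), the same is true of Alice's replies to the permitted moves $B_{m+1}$ at $w'$.

Thus no permitted $B_{m+1}$ is contained in $G$. Moreover, one of them has left endpoint at most $x$, and one has right endpoint at least $y$. If $|G|>(1+\eta)b_{m+1}$, then the latter has left endpoint greater than $x$. Some permitted left endpoint then lies in $(x,x+\eta b_{m+1}]$, and the corresponding interval is contained in $G$. This contradiction proves (4.2).

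Taking $n=-1$, we see that all gaps of $K$ have length at most $\varepsilon$. Now let $G,G'$ be distinct gaps of $K$ with $|G|\le|G'|$, and let $n\ge0$ be such that
$$(1+\eta)b_{n+1}<|G|\le(1+\eta)b_n.$$
Choose a point of $K$ between $G$ and $G'$. It lies in $K_w$ for some $w$ of level $n$. The interval $H_w$ has its endpoints in $K$, and by (4.2) it contains neither $G$ nor $G'$. So it lies between them. By (4.1), the distance between $G$ and $G'$ is at least $a_n=\kappa b_n\ge t|G|$. $\square$

*Proof of Theorem 4.* If $\tau(p)<\theta(S)$, then $S$ contains a $(\tau(p),b_0)$-thick set for every $b_0>0$. Since $a_n=\tau(p)b_{n+1}$, Lemma 4.1 shows that $S$ is $p$-winning. Conversely, if $S$ is $p$-winning, then $\theta(S)\ge\kappa(p)$ by Proposition 4.2. $\square$

*Remark* 4.3. Let $0<t<\infty$. We have $g(\lambda,\lambda')\le\min\{1/\lambda,1/\lambda'\}$, so the sets $\{p:\tau(p)<t\}$ and $\{p:\kappa(p)\le t\}$ are hereditary. By Theorem 2, each of them equals $D(S)\cap\Delta$ for some $S\subset\mathbb R$. Applying Theorem 4 with $\lambda(p)$ close to $1$ shows that $\theta(S)=t$ in both cases. Hence neither bound in Theorem 4 can be improved.

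## 5 Diagrams of sets defined by digits

We use the notation of Theorem 5 and put $c=h/(d-1)$, so that $\theta_0=(1-2c)/(2c)$. Then $M=\bigcup_{N\ge0}K_N$, where
$$K_N=\{x\in\mathbb R:\operatorname{dist}(d^kx,\mathbb Z)\ge c\text{ for all }k\ge N\}.$$
Indeed, $K_N$ is the set of numbers whose digits after the $N$-th place all lie in $\{h,\dots,d-1-h\}$.

The gaps of $K_N$ have the lengths $2cd^{-k}$ with $k\ge N$. For $k\ge N$, each point of $K_N$ lies in an interval $d^{-k}[m+c,m+1-c]$ with $m\in\mathbb Z$. This interval has its endpoints in $K_N$ and contains only gaps of length at most $2cd^{-k-1}$. Consequently,
$$\text{distinct gaps of }K_N\text{ longer than }2cd^{-k-1}\text{ are at distance at least }(1-2c)d^{-k}.\tag{5.1}$$
This holds for all $k\in\mathbb Z$, since there are no such gaps when $k<N$.

**Lemma 5.1.** *Let $p\in\Delta$ and $b_0>0$, and define $a_n,b_n$ as in Lemma 2.1 for all $n\in\mathbb Z$.*

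(a) *Suppose that for each $n\ge0$ there is $k\in\mathbb Z$ with $a_n\le(1-2c)d^{-k}$ and $b_{n+1}\ge2cd^{-k-1}$. Then Alice can force $M$ in $(p,b_0)$.*

(b) *Suppose that there are $n,k\in\mathbb Z$ with $a_n<2cd^{-k}$ and $b_n>(1-2c)d^{-k}$. Then Alice can force $\mathbb R\setminus M$ in $(p,b_0)$.*

*Proof.* For (a), choose $N$ with $2cd^{-N}\le b_0$. By (5.1), Lemma 4.1 applies to $K_N$.

For (b), note that there are arbitrarily large positive integers $m,l$ with $\lambda^md^{\,l}$ arbitrarily close to $1$. The two strict inequalities therefore hold for pairs $(n,k)$ with both entries arbitrarily large. For such a pair, $B_n$ meets the open set
$$G_k=\{x:\operatorname{dist}(d^kx,\mathbb Z)<c\},$$
whose components are longer than $a_n$. So Alice can play $A_n\subset G_k$.

She then uses (2.1) to keep her intervals inside $A_n$, until she reaches a round $n'$ with
$$\sum_{m\ge n'}(a_m+b_m)<\operatorname{dist}(A_n,\mathbb R\setminus G_k).$$
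Whatever is played from then on, the outcome lies in $G_k$. By repeating this with ever larger pairs, she ensures that the outcome lies in infinitely many of the sets $G_k$, and hence not in $M$. $\square$

*Proof of Theorem 5.* Write $\lambda,\tau,\kappa$ for the numbers associated with $p$, and let $g=g(\lambda,1/d)$.

Suppose that $\tau\le\theta_0$. Given $b_0$ and $n$, let $k$ be maximal with $a_n\le(1-2c)d^{-k}$. Then
$$b_{n+1}=a_n/\tau>(1-2c)d^{-k-1}/\theta_0=2cd^{-k-1}.$$
So $M$ is $p$-winning by Lemma 5.1(a).

Suppose that $\tau>\theta_0$. Then $\kappa(p^*)<1/\theta_0$, so we can choose $b$ with $1-2c<b<2c/\kappa(p^*)$. By Lemma 5.1(b) with $n=k=0$, Alice can force $\mathbb R\setminus M$ in $(p^*,b)$. By Lemma 2.2, $M$ is not $p$-winning.

Suppose that $g\kappa\theta_0<1$. The ratio of the endpoints of the interval $(1-2c,2c/\kappa)$ then exceeds $g$. For every $b_0$, this interval therefore contains $b_0\lambda^nd^k$ for some $n,k\in\mathbb Z$. So $\mathbb R\setminus M$ is $p$-winning by Lemma 5.1(b).

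Finally, suppose that $g\kappa\theta_0\ge1$, that is, $\tau(p^*)\le g\theta_0$. Consider the $p^*$-game, with $b_0$ chosen so that $a_0=1-2c$. Given $n$, let $k$ be maximal with $a_n\le(1-2c)d^{-k}$. Then $\lambda^nd^{k+1}>1$, so $\lambda^nd^{k+1}\ge g$, and
$$b_{n+1}=\frac{a_n}{\tau(p^*)}\ge\frac{g(1-2c)d^{-k-1}}{g\theta_0}=2cd^{-k-1}.$$
By Lemma 5.1(a), Alice can force $M$ in $(p^*,b_0)$. By Lemma 2.2, $\mathbb R\setminus M$ is not $p$-winning. $\square$

Since $\frac7{16}<\frac47$, our last result disproves the conjecture of Neckrasov and Zhan, for both the upper and the lower frequency. As in [4], dyadic rationals are given the binary expansion that ends in ones.

**Proposition 5.2.** *The set of real numbers in whose binary expansion the digit $0$ has upper frequency greater than $1/2$ is not $(\frac7{16},\frac47)$-winning.*

*Proof.* We use the original, nested form of the game. Bob opens with $[0,\frac43]$. Suppose that he has played $x_n+4^{-n}[0,\frac43]$, where $x_0=0$. Alice's reply has the form $x_n+4^{-n}[s,s+\frac7{12}]$ with $0\le s\le\frac34$.

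There is $j_{n+1}\in\{1,2,3\}$ with $s\le j_{n+1}/4\le s+\frac14$. Bob sets $x_{n+1}=x_n+j_{n+1}4^{-n-1}$ and plays $x_{n+1}+4^{-n-1}[0,\frac43]$, which is a legal move. The outcome is $\sum_{n\ge1}j_n4^{-n}$. For every $n\ge1$, at least one of its binary digits in places $2n-1$ and $2n$ equals $1$, so the digit $0$ has upper frequency at most $1/2$. $\square$
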